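# A direct proof of the Olshanski–Regev identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski and Regev obtained two families of multivariate hypergeometric summation formulas from probability measures on infinite Young tableaux. For the family attached to the Jack graph, they had no direct proof beyond the one-variable case. We show that this series telescopes when its terms are grouped by the size of the partition. The proof uses only the relation $\Gamma(x+1)=x\Gamma(x)$, residues of rational functions, and the divergence of the harmonic series. It also gives the exact range of the parameters. The family attached to the Kingman graph is reduced to Euler's gamma integral.

## §0. Introduction

Let $R(n)$ be the probability that the entries $1,\dots,n$ of a random infinite Young tableau all avoid a given box. The box holds the entry $n+1$ with probability $R(n)-R(n+1)$, and if $R(n)\to0$ then
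$$
\sum_{n\ge0}\bigl(R(n)-R(n+1)\bigr)=1. \tag{0.1}
$$
Continuing [Re], Olshanski and Regev [OR] computed the terms of (0.1) for two families of measures and found the two identities below. Our aim is to prove them directly. We write $(x)_n=x(x+1)\cdots(x+n-1)$.

**Theorem 0.1.** *Let $k,l\ge0$ be integers and let $t>0$. Then*
$$
\frac1{k!}\sum_{\substack{r_1,\dots,r_l\ge0\\ s_1,\dots,s_k\ge0}}
\frac{N!}{(t)_{N+1}}\cdot
\frac{t^{\,k+1+r_1+\dots+r_l}}{\prod_{i=1}^k(s_i+l+1)\,\prod_{j=1}^l j^{r_j}r_j!}=1, \tag{0.2}
$$
*where $N=\sum_i s_i+\sum_j jr_j+kl+k+l$.*

See §3. A direct proof of (0.2), largely due to Milne, is given in [OR, §3.5]. We keep its first step and replace the rest by a change of variable.

**Theorem 0.2.** *Let $k\ge1$, $\theta>0$ and $z\in\mathbb C\setminus\{0,\theta,\dots,k\theta\}$, and put $t=|z|^2/\theta$. For integers $\mu_1\ge\dots\ge\mu_k\ge1$ put $|\mu|=\mu_1+\dots+\mu_k$, $\mu_{k+1}=1$, $\mu_{k+2}=0$, and*
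$$
\begin{aligned}
S_k(\mu)={}&\frac{|\mu|!\,\prod_{1\le i<j\le k}\bigl((j-i)\theta+\mu_i-\mu_j\bigr)}
{\prod_{i=1}^k(\mu_i-\mu_{i+1})!\ \prod_{1\le i<j\le k+1}\bigl((j-i)\theta+\mu_i-\mu_{j-1}\bigr)_{\mu_{j-1}-\mu_{j+1}+1}}\\
&\times\frac{|z-k\theta|^2\,\prod_{i=1}^k\bigl|(z-(i-1)\theta)_{\mu_i}\bigr|^2}{\theta\,(t)_{|\mu|+1}} .
\end{aligned}
$$
*Then*
$$
\sum_{\mu_1\ge\dots\ge\mu_k\ge1}S_k(\mu)=1. \tag{0.3}
$$

See §§1–2. In [OR] the identity is stated for $z\in\mathbb C$, and the proof assumes $z\notin\mathbb Z+\mathbb Z\theta$. Our exclusions are forced: every term vanishes for $z=\theta,\dots,k\theta$, and every term is $0/0$ for $z=0$. The limits $z\to0$ and $z\to\infty$ are treated in §2.3.

The proof of (0.3) in [OR] starts from the Pieri coefficients of the Jack functions, the $\theta$-hook formula, and the existence of the $z$-measures (proved in [Ke] and [BO]). It then establishes a reachability theorem on the space of infinite tableaux. Finally it extracts the summand by dissecting two hook products.

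We use none of these results. Keeping $k$ fixed, we write the remainder of the series as a finite sum of products of gamma functions. One double count shows that the series telescopes, and a short induction on $k$ shows that the remainder tends to zero.

The ingredients have the following sources. The rational function of §1.3 and its two residue sums are due to Kerov [Ke], who works with the corners of a diagram and matches the residues with ratios of hook products. Formulas in terms of row lengths appear in Lassalle [La]. The gamma-function form of the weights and the cancellation in §1.2 are those used for Nekrasov's equation by Borodin, Gorin and Guionnet [BGG]. The double count follows the classical up-and-down proof of $\sum_{|\lambda|=n}(\dim\lambda)^2=n!$. The use of the harmonic series comes from [OR, §2.3]. Our contribution is to combine these devices into a direct proof of (0.3). Everything we need from them is proved below.

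## §1. The telescoping relation

Throughout this section $\theta>0$, $z\ne0$ and $t=|z|^2/\theta$.

### 1.1. The weights

Let $\mathbb Y^k_n$ be the set of integer vectors $\mu=(\mu_1\ge\dots\ge\mu_k\ge0)$ with $|\mu|=n$. To such a vector we attach the numbers
$$
x_i=\mu_i+(k-i)\theta,\qquad c_i=\mu_i-(i-1)\theta .
$$
Thus $x_i\ge0$, $c_i+k\theta=x_i+\theta$, and $c_i-c_j=x_i-x_j\ge\theta$ for $i<j$. Put
$$
\Delta(s)=\frac{s\,\Gamma(s+\theta)}{\Gamma(s+1-\theta)},\qquad
W_k(\mu)=\prod_{1\le i<j\le k}\Delta(x_i-x_j)\,
\prod_{i=1}^k\frac{\Gamma(\theta)\,\bigl|(z-(i-1)\theta)_{\mu_i}\bigr|^2}{\Gamma(x_i+1)\,\Gamma(x_i+\theta)} , \tag{1.1.1}
$$
with $W_0(\varnothing)=1$. All arguments of $\Gamma$ are positive, so $W_k(\mu)\ge0$.

A zero last part may be dropped:
$$
W_k(\mu_1,\dots,\mu_{k-1},0)=W_{k-1}(\mu_1,\dots,\mu_{k-1}). \tag{1.1.2}
$$
Indeed, if $x_k=0$, the $k$th factor of the second product is 1. For $i<k$ we have
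$$
\frac{\Delta(x_i-x_k)}{\Gamma(x_i+1)\Gamma(x_i+\theta)}=\frac1{\Gamma(x_i'+1)\Gamma(x_i'+\theta)},
$$
where $x_i'=x_i-\theta$ are the coordinates of the shorter vector. In particular, $W_k(0,\dots,0)=1$.

### 1.2. Adding and removing a box

For $1\le i\le k$ define
$$
U_i(\mu)=\frac{|z+c_i|^2}{x_i+\theta}\prod_{j\ne i}\Bigl(1+\frac{\theta}{x_i-x_j}\Bigr),\qquad
D_i(\mu)=x_i\prod_{j\ne i}\Bigl(1-\frac{\theta}{x_i-x_j}\Bigr).
$$

**Lemma 1.2.1.** *For all $n\ge0$ and $1\le i\le k$,*
$$
\sum_{\mu\in\mathbb Y^k_n}W_k(\mu)U_i(\mu)=\sum_{\lambda\in\mathbb Y^k_{n+1}}W_k(\lambda)D_i(\lambda).
$$

*Proof.* Match $\mu\in\mathbb Y_n^k$ with $\lambda\in\mathbb Y_{n+1}^k$ when $\lambda$ is obtained by increasing $\mu_i$ by 1. An unmatched $\mu$ has $x_{i-1}-x_i=\theta$, so $U_i(\mu)=0$. The coordinates of an unmatched $\lambda$ satisfy $x_i-x_{i+1}=\theta$ if $i<k$, and $x_k=0$ if $i=k$, so $D_i(\lambda)=0$.

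Matched terms agree factor by factor. Let $x_1,\dots,x_k$ be the coordinates of $\mu$. The factors involving the index $i$ alone give, on both sides,
$$
\frac{\Gamma(\theta)\,\bigl|(z-(i-1)\theta)_{\mu_i+1}\bigr|^2}{\Gamma(x_i+1)\,\Gamma(x_i+1+\theta)} .
$$
The factors involving a pair $\{i,j\}$ agree because
$$
\Delta(s)\Bigl(1+\frac\theta s\Bigr)=\frac{\Gamma(s+1+\theta)}{\Gamma(s+1-\theta)}=\Delta(s+1)\Bigl(1-\frac\theta{s+1}\Bigr).
$$
For $j>i$ take $s=x_i-x_j$. For $j<i$ take $s=x_j-x_i-1$ and read the equality from right to left. The remaining factors do not involve $i$. ∎

### 1.3. Two residue sums

Put
$$
E(\mu)=\frac{|z-k\theta|^2}{\theta}\prod_{i=1}^k\frac{x_i}{x_i+\theta}. \tag{1.3.1}
$$
Note that $E(\mu)\ge0$, and that $E(\mu)=0$ when $\mu_k=0$.

**Lemma 1.3.1.** *For $\mu\in\mathbb Y^k_n$,*
$$
E(\mu)+\sum_{i=1}^kU_i(\mu)=n+t,\qquad \sum_{i=1}^kD_i(\mu)=n .
$$

*Proof.* Consider
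$$
F(u)=\frac1{u+k\theta}\prod_{j=1}^k\frac{u-c_j+\theta}{u-c_j}.
$$
As $u\to\infty$,
$$
uF(u)=\prod_{j=1}^k\frac{(u-c_j+\theta)(u+(j-1)\theta)}{(u-c_j)(u+j\theta)}
=\prod_{j=1}^k\Bigl(1+\frac{\theta\mu_j}{(u-c_j)(u+j\theta)}\Bigr)
=1+\frac{\theta n}{u^2}+O(u^{-3}).
$$
The finite residues of a rational function add up to the coefficient of $u^{-1}$ in its expansion at infinity.

For $(u+z)(u+\bar z)F(u)$ this coefficient is $\theta n+|z|^2=\theta(n+t)$. The residues are $\theta E(\mu)$ at $-k\theta$ and $\theta U_i(\mu)$ at $c_i$. These $k+1$ points are distinct, and the first identity follows.

For $1/F(u)$ the coefficient is $-\theta n$, and the residues are $-\theta D_i(\mu)$ at the points $c_i-\theta$. This gives the second identity. ∎

### 1.4. The remainder

For $k,n\ge0$ define
$$
R_k(n)=\frac{n!}{(t)_n}\sum_{\mu\in\mathbb Y^k_n}W_k(\mu).
$$
Then $R_k(n)\ge0$, $R_k(0)=1$, and $R_0(n)=0$ for $n\ge1$.

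**Proposition 1.4.1.** *For $k\ge1$ and $n\ge0$,*
$$
R_k(n)-R_k(n+1)=\frac{n!}{(t)_{n+1}}\sum_{\mu\in\mathbb Y^k_n}W_k(\mu)E(\mu). \tag{1.4.1}
$$

*Proof.* By the two lemmas,
$$
\begin{aligned}
\sum_{\mu\in\mathbb Y^k_n}W_k(\mu)\bigl(n+t-E(\mu)\bigr)
&=\sum_{i=1}^k\sum_{\mu\in\mathbb Y^k_n}W_k(\mu)U_i(\mu)\\
&=\sum_{i=1}^k\sum_{\lambda\in\mathbb Y^k_{n+1}}W_k(\lambda)D_i(\lambda)
=(n+1)\sum_{\lambda\in\mathbb Y^k_{n+1}}W_k(\lambda).
\end{aligned}
$$
Now multiply by $n!/(t)_{n+1}$. ∎

## §2. The Jack graph identity

### 2.1. The partial sums

Let $\mu\in\mathbb Y_n^k$ with $\mu_k\ge1$. We check that its term in (1.4.1) is $S_k(\mu)$.

In keeping with $\mu_{k+1}=1$ and $\mu_{k+2}=0$, set $x_{k+1}=1-\theta$ and $x_{k+2}=-2\theta$. Since $(a)_m=\Gamma(a+m)/\Gamma(a)$, the factors with a given $i$ in the first denominator of $S_k(\mu)$ have the product
$$
\Gamma(x_i-x_{i+1}+1-\theta)\prod_{j=i+1}^{k+1}\frac{\Gamma(x_i-x_{j+1}+1-\theta)}{\Gamma(x_i-x_{j-1}+\theta)}
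=\frac{\Gamma(x_i)\,\Gamma(x_i+1+\theta)}{\Gamma(\theta)}\prod_{j=i+1}^{k}\frac{\Gamma(x_i-x_j+1-\theta)}{\Gamma(x_i-x_j+\theta)} .
$$
The first numerator is $n!\prod_{i<j\le k}(x_i-x_j)$. Also $\Gamma(x_i)\Gamma(x_i+1+\theta)=\Gamma(x_i+1)\Gamma(x_i+\theta)\,(x_i+\theta)/x_i$. Comparing with (1.1.1) and (1.3.1), we get
$$
S_k(\mu)=\frac{n!}{(t)_{n+1}}\,W_k(\mu)E(\mu).
$$
The terms of (1.4.1) with $\mu_k=0$ vanish. Summing (1.4.1) over the sizes $0,\dots,n-1$ therefore gives
$$
\sum_{\substack{\mu_1\ge\dots\ge\mu_k\ge1\\ |\mu|<n}}S_k(\mu)=1-R_k(n). \tag{2.1.1}
$$

### 2.2. Proof of Theorem 0.2

All terms are nonnegative, so by (2.1.1) it suffices to show that $R_k(n)\to0$. We use induction on $k$. The case $k=0$ is trivial, and the hypothesis on $z$ for $k$ implies the hypothesis for $k-1$.

By (1.1.2), the vectors with $\mu_k\ge1$ contribute exactly $R_k(n)-R_{k-1}(n)$ to $R_k(n)$. For these vectors every $x_i\ge1$, so $x_i/(x_i+\theta)\ge1/(1+\theta)$. Hence (1.4.1) gives
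$$
R_k(n)-R_k(n+1)\ \ge\ \varepsilon_n\bigl(R_k(n)-R_{k-1}(n)\bigr)\ \ge\ 0,\qquad
\varepsilon_n=\frac{|z-k\theta|^2}{(1+\theta)^k\,(|z|^2+n\theta)} . \tag{2.2.1}
$$
Thus $R_k(n)$ decreases to a limit $\rho\ge0$. By induction, $R_k(n)-R_{k-1}(n)\to\rho$ as well. The left-hand sides of (2.2.1) have sum at most 1, whereas $\sum_n\varepsilon_n=\infty$ because $z\ne k\theta$. So $\rho=0$. ∎

### 2.3. Special and limiting cases

For $k=1$, the sum of the terms with $\mu_1<n$ is
$$
1-\frac{(z)_n(\bar z)_n}{(t)_n(\theta)_n}.
$$
So the ${}_3F_2$ series of [OR, (0.5)] is an ordinary telescoping series.

For every $k\ge1$, each $S_k(\mu)$ has a finite limit as $z\to\infty$. It also has one as $z\to0$, since $|z|^2$ cancels between $|(z)_{\mu_1}|^2$ and $(t)_{|\mu|+1}$. By (2.1.1), $R_k(n)$ has limits too, and (2.1.1) and (2.2.1) pass to the limit for $n\ge1$. The numbers $\varepsilon_n$ become $(1+\theta)^{-k}$ and $k^2\theta(1+\theta)^{-k}/n$, respectively. Their sum still diverges, so the induction of §2.2 applies unchanged.

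Hence (0.3) also holds at $z=0$ when its terms are defined by continuity. At $z=\infty$ we obtain the $\theta$-Plancherel identity [OR, Theorem 2.4.1], which is (0.3) with the second fraction in $S_k(\mu)$ replaced by $\theta^{|\mu|}$.

## §3. The Kingman graph identity

*Proof of Theorem 0.1.* For $0\le v<1$ put
$$
f(v)=\sum_{j=1}^l\frac{v^j}j,\qquad g(v)=\sum_{j>l}\frac{v^j}j .
$$
Let $L$ be the left-hand side of (0.2). As in [OR, §3.5], insert the beta integral
$$
\frac{N!}{(t)_{N+1}}=\int_0^1v^N(1-v)^{t-1}\,dv,\qquad N=l+\sum_i(s_i+l+1)+\sum_j jr_j .
$$
All terms are nonnegative, so we may sum under the integral sign. Each sum over $s_i$ gives $g(v)$, and the sums over the $r_j$ together give $e^{tf(v)}$. Thus
$$
L=\frac{t^{k+1}}{k!}\int_0^1 g(v)^k\,(1-v)^te^{tf(v)}\,\frac{v^l\,dv}{1-v}.
$$
Since $f+g=-\ln(1-v)$, we have $(1-v)^te^{tf}=e^{-tg}$. Moreover $dg=v^l\,dv/(1-v)$, and $g$ increases from $0$ to $\infty$. Therefore
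$$
L=\frac{t^{k+1}}{k!}\int_0^\infty g^ke^{-tg}\,dg=1. \qquad ∎
$$
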